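\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{False Correlations under Maximum Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analyst observes some marginals of a joint distribution and completes them
by maximizing entropy. How large can the fitted correlation between two
variables be when their true correlation is $r$? The answer was known for
Gaussian recursive models. We give the exact answer for every family of
observed marginals, with no parametric assumption. It is
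$\cos^{m}(\arccos (r)/m)$ if the shortest chain of observed separators between
the two variables has length $m$, and it is $1$ if there is no such chain. The
second case follows from a construction which shows that in an irreducible
model, refining the categories of the variables can steer the fit toward
\textit{any} distribution with the given marginals. For Gaussian undirected
models with $n$ variables, the worst case is $1-(1-r)/n+O(n^{-2})$, which
exceeds the worst case for recursive models when $n$ is large.
\end{abstract}

\section{Introduction}

Evidence about a joint distribution often arrives in pieces. One survey records
a training program together with occupation, another records occupation
together with earnings, and no source records the program together with
earnings. The standard way to assemble such pieces is to choose, among all
distributions that agree with them, the one with the largest entropy. This is
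what a statistician does when she fits a log-linear model or an undirected
graphical model, and it is the output of iterative proportional fitting. The
usual defense of the procedure is its caution: it is said to add no dependence
that the evidence does not require.

This paper asks how misleading the procedure can be. Suppose that the true
correlation between $x_{1}$ and $x_{n}$ is $r=\cos \theta$. An analyst who
wants to report a high correlation may select the other variables
$x_{2},\ldots ,x_{n-1}$, but every marginal that she uses must be accurate. What
is the largest correlation that she can obtain?

Eliaz, Spiegler and Weiss (2021) posed this question for models that do not
distort the distribution of any individual variable. They answered it for
recursive models fitted to generic Gaussian data, where the worst case is
\begin{equation}
B_{n}(r)=\left( \cos \frac{\theta }{n-1}\right) ^{n-1}  \label{ESW}
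\end{equation}
For uncorrelated variables, this allows a false correlation of $0.5$ with three
variables and $0.65$ with four. Their argument runs through a junction tree, and
so it covers only decomposable models. Yet \textit{every} maximum-entropy fit
preserves the distributions of individual variables, whether or not the model is
decomposable. For the remaining models, whose fit generally has no closed form,
the worst case has to our knowledge been open.

We determine it for every family of observed marginals. The answer depends on a
single number. A \textit{chain} is a sequence of sets of variables that leads
from $x_{1}$ to $x_{n}$, such that consecutive sets are observed together and
each set separates its predecessors from its successors. If the shortest chain
has length $m$, the worst case is $\cos ^{m}(\theta /m)$. If there is no chain,
the worst case is $1$, whatever the true correlation may be. Four variables are
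enough for the second case.

The reason is that entropy counts configurations. When the observed sets form
cycles, the analyst can attach details to the variables in such a way that some
outcomes can be realized in many more ways than others, although no observed
marginal shows any trace of this. Maximum entropy then favors these outcomes.
We show that when no observed set disconnects the model, the analyst can use such
details to approximate any distribution that is consistent with the evidence.

One might suspect that this effect needs elaborate discrete variables. We
therefore return to Gaussian data, and show that (\ref{ESW}) fails there as
well. The worst case over undirected Gaussian models lies between
$1-(1-r)/(n-2)$ and $1-(1-r)/n$. If all fitted partial correlations are
non-negative, however, (\ref{ESW}) is restored up to an error of order
$n^{-2}$.\medskip

\noindent \textit{Related literature}

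\noindent The closest paper is Eliaz, Spiegler and Weiss (2021), whose
working-paper version also has partial results for binary variables. Our
treatment of models that have a chain extends their argument, in particular the
idea of dividing $\theta$ into equal angles. The reduction of a junction-tree
factorization to a Markov chain of separators appears there and in Eliaz and
Spiegler (2018). The main contribution here concerns models for which this
reduction is unavailable. Spiegler (2017, 2021) uses maximum entropy as a model
of belief formation from partial datasets.

Lauritzen (1996) is a general reference on log-linear and Gaussian graphical
models. For their decomposition along observed separators, see Asmussen and
Edwards (1983) and Hara et al. (2009). Vorob'ev (1962) and Beeri et al. (1983)
showed that cyclic families of marginals or relations can be locally consistent
without being globally consistent. In our setting the marginals always come from
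a true distribution.

It is known that maximum entropy depends on how outcomes are described
(Seidenfeld (1986), Halpern and Koller (2004)), and that the absence of
three-way interaction need not survive the merging of categories (Darroch
(1974)). Mont\'{u}far and Rauh (2015) study which distributions a hierarchical
model with hidden variables can represent. Proposition \ref{prop_any} below is
about what a model will \textit{estimate}: the model and the true distribution
of the coarse variables are both held fixed, and the estimate is nevertheless
arbitrary. Its proof borrows two devices from other fields: private summation
by additive secret sharing (e.g., Chor and Kushilevitz (1993)), and the encoding
of arithmetic progressions by triangles (Ruzsa and Szemer\'{e}di (1978)).

\section{The Model}

Let $N=\{1,\ldots ,n\}$, $n\geq 2$, and let $X=X_{1}\times \cdots \times X_{n}$
be a product of finite sets. For $A\subseteq N$, write $x_{A}=(x_{i})_{i\in A}$.

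A \textit{model} is a collection $\cH$ of subsets of $N$ that contains all
singletons and is closed under taking subsets. Its members are the
\textit{observed} sets. The graph $G$ of the model has an edge between $i$ and
$j$ if $\{i,j\}$ is observed. Every observed set is a clique of $G$, but a clique
need not be observed. We assume that $G$ is connected, because different
components are fitted independently of each other. A set $S$ \textit{separates}
$A$ from $B$ if every path from $A$ to $B$ contains a node of $S$. Endpoints
count, and a single node counts as a path, so separation implies
$A\cap B\subseteq S$.\medskip

\noindent \textit{The fit}

\noindent Two distributions over $X$ are \textit{equivalent} if they have the
same marginal on every observed set. Given a true distribution $p$, the
\textit{fit} $p_{\cH}$ maximizes Shannon entropy $H(q)$ over the distributions
$q$ that are equivalent to $p$. It is unique because entropy is strictly concave.
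When $\cH$ consists of the cliques of a perfect directed acyclic graph, $p_{\cH}$
is the usual Bayesian-network factorization of $p$.

We will use the following standard \textit{Markov property}: if $S$ separates $A$
from $B$, then $x_{A}$ and $x_{B}$ are independent given $x_{S}$ under $p_{\cH}$.
To verify it, enlarge $A$ and $B$ so that $A\cup B=N$, $A\cap B=S$ and no edge
joins $A\setminus S$ to $B\setminus S$. Every observed set is now contained in
$A$ or in $B$. Making the two sides conditionally independent, while keeping
their marginals, therefore preserves equivalence. It raises entropy by the
conditional mutual information, which must consequently be zero.\medskip

\noindent \textit{The worst case}

\noindent When the $X_{i}$ are sets of real numbers, let $\rho (p)$ be the
correlation between $x_{1}$ and $x_{n}$ under $p$. Throughout the paper,
$r\in (-1,1)$ and $\theta =\arccos r$. Define
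\[
V_{\cH}(r)=\sup \{\rho (p_{\cH}):\rho (p)=r\}
\]
where the supremum ranges over all finite sets $X_{i}\subset \mathbb{R}$ and all
distributions $p$ over $X$. By changing the sign of $x_{n}$, we see that the
infimum of the fitted correlation is $-V_{\cH}(-r)$.

The distributions that we construct do not have full support, but nothing hinges
on this. For fixed $X$, the polytope of distributions equivalent to $p$ varies
continuously with $p$, and hence so does $p_{\cH}$. Each example is thus
approximately reproduced by an open set of full-support distributions.\medskip

\noindent \textit{Shares}

\noindent Let $\sigma$ be a random element of a finite abelian group, and let
$S\subseteq N$ be non-empty. To \textit{share} $\sigma$ among $S$ is to give each
node of $S$ a group element, drawn uniformly subject to the elements adding up to
$\sigma$. Different sharings use independent randomness. The complete set of
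shares determines $\sigma$, whereas any incomplete set is uniformly distributed
regardless of $\sigma$.

\section{An Example: Regions and Industries}

A \textit{labor market} is a cell in a $k\times k$ table whose rows are regions
and whose columns are industries. A \textit{line} is a row or a column. Consider
four variables that describe a worker. The variables $x_{2}$ and $x_{3}$ are her
labor market according to two different registries. The variables $x_{1}$ and
$x_{4}$ are the lines covered by her training fund and by her pension fund.

In truth, the registries agree, and the labor market is uniformly distributed.
Each fund is organized by the worker's region or by her industry, according to
two independent tosses of a fair coin. Call this the fund's \textit{type}, and
code it by $\pm 1$. The analyst observes each fund together with each registry,
so her graph is the cycle
\[
\begin{array}{ccc}
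1 & - & 2 \\
| &  & | \\
3 & - & 4
\end{array}
\]

\begin{claim}
The fitted correlation between the two types is $(k-1)/(k+1)$.
\end{claim}

\begin{proof}
Each observed pair is uniformly distributed over the pairs of a line and a cell
on that line. Hence every equivalent distribution is supported on the set
$\Omega$ of configurations in which both cells lie on both lines. Permuting rows,
permuting columns and transposing the table all preserve $\Omega$, and together
they act transitively on such pairs. The uniform distribution over $\Omega$ thus
has the correct marginals, and so it is the fit.

There are $4k^{2}$ configurations with $x_{2}=x_{3}$, and the types differ in half
of them. There are $2k^{2}(k-1)$ configurations with $x_{2}\neq x_{3}$. In all of
these $x_{1}=x_{4}$, because two cells lie on at most one common line. The fitted
probability that the types differ is therefore $1/(k+1)$.
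\end{proof}

With $k=99$, the analyst reports a correlation of $0.98$ between two independent
coin tosses. She has no data on whether the registries agree, and there are far
more ways for them to disagree than to agree. The fit therefore assumes that they
disagree, and this forces the two funds to coincide.

Note that the error is created by accurate data. If the analyst discarded the
marginal on $\{3,4\}$, her fit would make the two types independent, as they
really are.

\section{Analysis}

The following notion determines whether the effect in the example can arise.

\begin{definition}[Chains]
\label{def_chain}A chain of length $m\geq 1$ is a sequence of non-empty sets
$S_{0}=\{1\},S_{1},\ldots ,S_{m}=\{n\}$ such that:\newline
(i) $S_{j-1}\cup S_{j}$ is observed for every $j=1,\ldots ,m$;\newline
(ii) $S_{j}$ separates $S_{0}\cup \cdots \cup S_{j-1}$ from
$S_{j+1}\cup \cdots \cup S_{m}$ whenever $0<j<m$.
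\end{definition}

For instance, if the maximal observed sets are $\{1,2,3\}$ and $\{2,3,4\}$, then
$\{1\},\{2,3\},\{4\}$ is a chain. The model of Section 3 has no chain, and it
still has none if we add the pair $\{2,3\}$ to the observed sets.

\subsection{Models with a Chain}

\begin{proposition}
\label{prop_chain}If the shortest chain in $\cH$ has length $m$, then
\[
V_{\cH}(r)=\left( \cos \frac{\theta }{m}\right) ^{m}
\]
\end{proposition}

\begin{proof}
If $m=1$, the pair $\{1,n\}$ is observed and both sides equal $r$. Suppose
$m\geq 2$, and fix a shortest chain.

We begin with the upper bound. Let $u,v\in L^{2}(p)$ be the standardized versions
of $x_{1},x_{n}$. Define $v_{m}=v$ and $v_{j}=E_{p}(v_{j+1}\mid x_{S_{j}})$ for
$j=m-1,\ldots ,1$. By (ii) and the Markov property,
$x_{S_{0}},\ldots ,x_{S_{m}}$ is a Markov chain under $p_{\cH}$. By (i), each
consecutive pair has its true distribution. Therefore,
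\begin{equation}
\rho (p_{\cH})=E_{p}(uv_{1})  \label{iterated}
\end{equation}
We may assume that this number is positive. Put $v_{0}=u$, and let
$\alpha _{j}$ be the angle between $v_{j-1}$ and $v_{j}$ in $L^{2}(p)$.
Conditional expectations are orthogonal projections, so $\alpha _{j}<\pi /2$ for
all $j$, and (\ref{iterated}) equals $\prod_{j=1}^{m}\cos \alpha _{j}$. The
triangle inequality for angles gives $\sum_{j}\alpha _{j}\geq \theta$. Since
$\log \cos$ is concave and decreasing on $[0,\pi /2)$, the product is at most
$\cos ^{m}(\theta /m)$.

For the lower bound, we first show that no set in the chain contains another.
Suppose $S_{j}\subseteq S_{l}$ with $j<l$ (the case $j>l$ is symmetric). Then
$S_{j}\subseteq S_{j+1}$ by (ii). If $j+1<m$, it follows that
$S_{j}\cup S_{j+2}$ is observed. If $j+1=m$, it follows that $S_{j}=\{n\}$. In
either case, deleting $S_{j+1}$ leaves a shorter chain, a contradiction.

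Let $L$ be large, and let $\Phi$ be uniformly distributed over the $L$ angles that
are multiples of $2\pi /L$. Let $\Theta$ be independent of $\Phi$ and supported on
two consecutive multiples of $2\pi /L$ that bracket $\theta /m$, with
probabilities chosen so that $E\cos (m\Theta )=r$. Define
\[
f_{j}=\cos (\Phi -j\Theta ),\qquad c=E\cos \Theta
\]
Each $f_{j}$ has mean $0$ and variance $\frac{1}{2}$, and the correlation between
$f_{0}$ and $f_{m}$ is $r$. The angle $\Psi =\Phi -j\Theta$ is uniform and
independent of $\Theta$. Because
$f_{j+1}=\cos \Psi \cos \Theta +\sin \Psi \sin \Theta$ and
$E(\sin \Psi \mid \cos \Psi )=0$, we have $E(f_{j+1}\mid f_{j})=cf_{j}$.

Encode each $f_{j}$ as an element of $\ZZ_{L}$ and share it among $S_{j}$. Let
$x_{i}$ be a numerical label for the list of shares held by node $i$. Nodes $1$
and $n$ belong only to $S_{0}$ and $S_{m}$, respectively, so we can take
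$x_{1}=f_{0}$ and $x_{n}=f_{m}$. The set $S_{j}$ holds all the shares of $f_{j}$
and an incomplete set of shares of every other $f_{l}$. Hence
$E(f_{j+1}\mid x_{S_{j}})=cf_{j}$, and (\ref{iterated}) equals $c^{m}$. This
converges to $\cos ^{m}(\theta /m)$ as $L\rightarrow \infty$.
\end{proof}

In a shortest chain, every $S_{j}$ with $j\geq 1$ has a node outside $S_{j-1}$,
and by (ii) this node lies in no earlier set. Thus $m\leq n-1$. Since
$\cos ^{m}(\theta /m)$ increases with $m$, the bound (\ref{ESW}) holds for every
model that has a chain, without Gaussianity. Such a model may contain many
cycles, provided that they do not interfere with the route from $1$ to $n$.

\subsection{Irreducible Models}

We now turn to the opposite situation, in which the model cannot be cut along any
observed set.

\begin{definition}[Irreducibility]
A set $A\subseteq N$ is irreducible if for every observed $F\subseteq A$, the
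subgraph of $G$ induced on $A\setminus F$ is connected or empty.
\end{definition}

Every observed set is irreducible. The whole set $N$ is irreducible when the
maximal observed sets are the edges of a cycle. It is also irreducible whenever
all pairs are observed, as in the familiar log-linear models that include all
interactions up to a given order.

A \textit{refinement} of $p$ is a distribution $P$ over
$\prod_{i}(X_{i}\times W_{i})$, where the $W_{i}$ are finite, whose marginal on
$X$ is $p$. Node $i$ now represents the pair $(x_{i},w_{i})$. Thus, a refinement
divides the categories of each variable into subcategories. It changes neither
the number of variables nor the model.

\begin{proposition}
\label{prop_any}Suppose that $N$ is irreducible, and let $p$ and $q$ be any two
equivalent distributions over $X$. For every $\varepsilon >0$, there is a
refinement $P$ of $p$ such that the marginal of $P_{\cH}$ on $X$ is within
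$\varepsilon$ of $q$ in total variation.
\end{proposition}

The marginal of $P_{\cH}$ on $X$ is always equivalent to $p$, so the result is the
strongest possible. If the analyst can choose how finely the variables are
recorded, maximum entropy imposes nothing beyond the observed marginals
themselves.

The proof is in the Appendix. For any target outcome $\xi \in X$, we construct
subcategories that can be combined in $M$ times as many ways at $\xi$ as at any
other outcome. The difficulty is to keep every observed set ignorant of whether
the rest of the outcome agrees with $\xi$. The subcategories achieve this by
computing, in secret, the number of coordinates at which $x$ differs from $\xi$.
The computation uses a random flow on the edges of $G$, and it stays secret
because the complement of each observed set is connected.

\subsection{Models without a Chain}

\begin{proposition}
\label{prop_nochain}If $\cH$ has no chain, then $V_{\cH}(r)=1$ for every
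$r\in (-1,1)$.
\end{proposition}

The proof, also in the Appendix, cuts the model into irreducible sets. When there
is no chain, the route from $1$ to $n$ must cross one of them by an unobserved
step. The true distribution breaks the link between $x_{1}$ and $x_{n}$ at that
step, and the construction behind Proposition \ref{prop_any} makes the fit repair
it.

Propositions \ref{prop_chain} and \ref{prop_nochain} together determine $V_{\cH}$
for every model. They also exhibit a gap: the worst case of an $n$-variable model
is either at most $B_{n}(r)$ or equal to $1$.

\section{Gaussian Models}

In this section the true distribution is Gaussian, with a positive definite
correlation matrix $\Sigma$. The analyst chooses a graph $G$ on $N$. A
\textit{completion} is a positive definite matrix that agrees with $\Sigma$ on the
diagonal and on the edges of $G$. Maximizing entropy now means choosing the
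completion $\hat{\Sigma}$ with the largest determinant. Its inverse $K$ satisfies
$K_{ij}=0$ for all distinct, non-adjacent $i,j$ (Dempster (1972)). Let
$\Gamma _{n}(r)$ be the supremum of $\hat{\Sigma}_{1n}$ over all graphs and all
$\Sigma$ with $\Sigma _{1n}=r$.

\begin{proposition}
\label{prop_gauss}For every $n\geq 5$,
\[
1-\frac{1-r}{n-2}\leq \Gamma _{n}(r)\leq 1-\frac{1-r}{n}
\]
\end{proposition}

\begin{proof}
The upper bound follows from a standard trace identity. Since $\Sigma$ and
$\hat{\Sigma}$ agree wherever $K$ is non-zero, $\mathrm{tr}(K\Sigma )=n$. The
eigenvalues of $K^{1/2}\Sigma K^{1/2}$ are positive, and so none exceeds $n$.
Hence $n\hat{\Sigma}-\Sigma$ is positive semi-definite. Applying this to the
variance of $x_{1}-x_{n}$ gives $1-r\leq n(1-\hat{\Sigma}_{1n})$.

For the lower bound, we need not normalize the auxiliary variables, because the
fit commutes with rescaling. Let $k=n-4$, and let $e,e',e_{1},\ldots ,e_{k}$ be
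standard normal variables, independent of each other and of $(x_{1},x_{n})$. For
small $\varepsilon >0$, the auxiliary variables are
\[
z=x_{1}+x_{n}+\varepsilon ^{2}e,\qquad a=z+\varepsilon x_{1}+\varepsilon
^{2}e',\qquad y_{i}=a+x_{n}+\varepsilon ^{2}e_{i}\quad (i=1,\ldots ,k)
\]
The graph joins $z$ to $x_{1}$ and $x_{n}$, joins $a$ to $x_{1}$ and $z$, and joins
each $y_{i}$ to $a$ and $x_{n}$.

Consider any completion, and let $t$ be the covariance that it assigns to
$(x_{1},x_{n})$. Under this completion, $z-x_{1}-x_{n}$ has variance
$\varepsilon ^{4}+2(t-r)$, and its covariance with each of $x_{1},x_{n}$ is $r-t$.
The block of $(x_{1},x_{n},z)$ therefore has determinant
\[
\Delta _{\varepsilon }(t)=(1-t^{2})\varepsilon ^{4}+2(1+r)(1-t)(t-r)
\]
The variable $a-z-\varepsilon x_{1}$ has variance $\varepsilon ^{4}$, because
$a,z,x_{1}$ form a clique. Let $d$ be the amount by which the completion's
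$\Cov (a,x_{n})$ exceeds the true one. Then
\[
d=\varepsilon (t-r)+\Cov (a-z-\varepsilon x_{1},x_{n})\leq \varepsilon
(t-r)+\varepsilon ^{2}
\]
Finally, $y_{i}-a-x_{n}$ has variance $\varepsilon ^{4}+2d$, and its covariance
with each of $a,x_{n}$ is $-d$. Writing the determinant of the completion as a
product of successive conditional variances, we obtain
\begin{equation}
\det \leq \Delta _{\varepsilon }(t)\cdot \varepsilon ^{4}\cdot \left(
2\varepsilon (t-r)+2\varepsilon ^{2}+\varepsilon ^{4}\right) ^{k}
\label{detupper}
\end{equation}
and the expression in the last parentheses is positive.

Conversely, fix $t\in (r,1)$. Use this value in the block of $(x_{1},x_{n},z)$,
make $a-z-\varepsilon x_{1}$ independent of that block, and make each $y_{i}$
independent of all other variables given $(a,x_{n})$. Now $d=\varepsilon (t-r)$.
As $\varepsilon \rightarrow 0$, the covariance matrix of $(a,x_{n})$ converges to a
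matrix with determinant $1-r^{2}>0$. Hence the conditional variance of $y_{i}$ is
$\varepsilon ^{4}+2d-O(d^{2})$, which is positive for small $\varepsilon$. We have
thus defined a completion, and
\begin{equation}
\det =\Delta _{\varepsilon }(t)\cdot \varepsilon ^{4}\cdot \left( 2\varepsilon
(t-r)+O(\varepsilon ^{2})\right) ^{k}  \label{detlower}
\end{equation}

Let $t^{\ast }$ be a limit point of $\hat{\Sigma}_{1n}$ as
$\varepsilon \rightarrow 0$. Positivity in (\ref{detupper}) implies
$t^{\ast }\in \lbrack r,1]$. The determinant of the fit is at least
(\ref{detlower}) and satisfies (\ref{detupper}). Dividing by
$2(1+r)\varepsilon ^{4}(2\varepsilon )^{k}$ and passing to the limit, we find that
$t^{\ast }$ maximizes $(1-t)(t-r)^{k+1}$ over $[r,1]$. Therefore
$t^{\ast }=1-(1-r)/(k+2)$.
\end{proof}

Thus, $n(1-\Gamma _{n}(r))$ converges to $1-\cos \theta$, whereas
$n(1-B_{n}(r))$ converges to the larger number $\theta ^{2}/2$. Undirected models
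break the bound (\ref{ESW}) for every $r$ once $n$ is large. When $r=0$, nine
variables suffice, since $6/7>0.857>B_{9}(0)$. When $r$ is close to $-1$, a
recursive model needs about $\pi ^{2}/4\approx 2.5$ times as many variables as an
undirected one to reach the same high correlation.

A simple sign restriction removes almost all of this advantage. Call the fit
\textit{attractive} if $K_{ij}\leq 0$ for all $i\neq j$, i.e., if all fitted partial
correlations are non-negative. See Lauritzen et al. (2019) on this class of
distributions.

\begin{proposition}
\label{prop_attractive}If $\Sigma _{1n}=r$ and the fit is attractive, then
\[
\hat{\Sigma}_{1n}\leq \left( 1+\frac{\theta ^{2}}{n-1}\right)
^{-1/2}=B_{n}(r)+O(n^{-2})
\]
\end{proposition}

The path with equal angles, which approaches $B_{n}(r)$, has an attractive fit
when $n\geq 3$. The proposition is therefore tight up to the error term.

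\section{Conclusion}

Whether maximum entropy limits false correlations depends on how the observed
marginals overlap. If they carry information from one variable to the other
through a chain of separators, the fit acts as a sequence of projections, and the
length of the shortest chain determines the worst case. If they do not, there is
no limit at all. An audience can tell which case applies from the list of
marginals alone, without seeing the data.

Two quantitative problems remain. First, Proposition \ref{prop_gauss} locates the
Gaussian worst case only up to two variables, and we do not know the exact value
of $\Gamma _{n}(r)$. Second, our general constructions use very many categories.
It would be useful to know, for a given model without a chain, how fast the worst
case approaches $1$ as the permitted number of categories grows.

\bigskip

\noindent {\LARGE Appendix: Proofs}\bigskip

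\noindent \textbf{Two lemmas on refinements}

\noindent A \textit{device} consists of finite sets $W_{i}$, $i\in N$, and a list of
constraints, each of which involves only $(x_{F},w_{F})$ for some observed $F$. Let
$W(x)$ be the set of vectors $w$ that satisfy all the constraints at $x$. We require
that:\smallskip

\noindent (a) $W(x)$ is non-empty for every $x\in X$;

\noindent (b) if $w$ is uniform over $W(x)$, then for every observed $F$, the
distribution of $w_{F}$ depends on $x$ only through $x_{F}$.\smallskip

\noindent The \textit{weight} of the device is the function $Z(x)=|W(x)|$. Placing
several devices side by side gives a device whose weight is the product of their
weights. A device for the restriction of the model to $A\subseteq N$ is also a
device for the whole model, with $W_{i}$ a singleton for $i\notin A$. The
\textit{lift} of a distribution $p$ is the refinement that draws $x$ from $p$ and
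then draws $w$ uniformly from $W(x)$.

\begin{lemma}
\label{lem_lift}Lifts of equivalent distributions are equivalent. If $P$ is the
lift of $p$, then the marginal of $P_{\cH}$ on $X$ maximizes $H(q)+E_{q}\log Z$
over the distributions $q$ that are equivalent to $p$.
\end{lemma}

\begin{proof}
The first statement follows from (b). Let $Q$ be equivalent to $P$, and let $q$ be
its marginal on $X$. Then $q$ is equivalent to $p$. Each constraint concerns an
observed set and holds with probability one under $P$, hence also under $Q$.
Therefore $H(Q)\leq H(q)+E_{q}\log Z$. For every $q$ equivalent to $p$, the lift of
$q$ is equivalent to $P$ and attains this bound.
\end{proof}

From now on, fix an odd prime $b>n$.

\begin{lemma}
\label{lem_device}Let $A\subseteq N$ be irreducible and unobserved. Let $\xi$ be a
value of $x_{A}$, and let $M$ be a positive integer with $M\equiv 1\pmod{b!}$. There
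is a device whose weight is $cM$ when $x_{A}=\xi$ and $c$ otherwise, for some
constant $c>0$.
\end{lemma}

\begin{proof}
We work with the restriction of the model to $A$, whose graph is connected by
irreducibility. The construction has four steps.\medskip

\noindent \textit{Step 1: Storing three registers}

\noindent A \textit{register} is an element $(t,z)$ of the group
$\ZZ_{b}\times \ZZ_{M}^{2}$. We will store three registers $(t_{k},z_{k})$,
$k=1,2,3$, at the nodes of $A$ in such a way that:\smallskip

\noindent (R1) every triple of registers can be stored in the same number of ways;

\noindent (R2) any two registers can be read from some observed set;

\noindent (R3) if a triple is stored in a uniformly random way, the distribution of
the data at a given observed set depends on at most two of the registers;

\noindent (R4) $t_{1}+t_{2}+t_{3}=\sum_{i\in A}d_{i}$, where $d_{i}\in \ZZ_{b}$ is a
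function of the data at node $i$.\smallskip

Suppose first that some clique is unobserved, and let $U$ be a minimal unobserved
clique. It has at least three nodes $u_{1},u_{2},u_{3}$. Let $U'$ be the set of its
other nodes. Share register $k$ among $\{u_{k}\}\cup U'$. Property (R1) is clear.
Property (R2) holds because $U\setminus \{u_{k}\}$ is observed. Every observed set
misses a node of $U$, and thus misses a share of some register, which gives (R3).
For (R4), let $d_{i}$ be the sum of the $\ZZ_{b}$-components of the shares at $i$.

Suppose next that every clique is observed. Then the graph on $A$ is not complete,
and no clique disconnects it. A connected chordal graph that is not complete is
disconnected by some clique (Dirac (1961)). Hence there is a chordless cycle of
length at least four. Divide its nodes into three non-empty arcs. Store a copy of
register $k$ at every node of arc $k$, and constrain neighboring copies within an
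arc to be equal. Again (R1) is clear. Any two arcs are joined by an edge, which
gives (R2). An observed set is a clique and contains at most two nodes of the
cycle, which gives (R3). For (R4), put $d_{i}=t_{k}$ at one node of arc $k$, and
$d_{i}=0$ at all other nodes.\medskip

\noindent \textit{Step 2: Rewarding a zero sum}

\noindent Let $s=t_{1}+t_{2}+t_{3}$, and define three \textit{slopes} in $\ZZ_{b}$:
\[
\kappa _{23}=t_{2}+2t_{3},\qquad \kappa _{31}=t_{3}-t_{1},\qquad \kappa
_{12}=-2t_{1}-t_{2}
\]
We have $\kappa _{23}-\kappa _{31}=\kappa _{31}-\kappa _{12}=s$. Since $b$ is odd,
the slopes are all equal if $s=0$ and pairwise distinct otherwise. Represent them
by integers in $\{0,\ldots ,b-1\}$. By the choice of $M$, the difference between two
distinct slopes is invertible modulo $M$. For each $jk\in \{23,31,12\}$, impose the
constraint
\begin{equation}
z_{j}-z_{k}=(a_{jk},\kappa _{jk}a_{jk})\quad \text{for some }a_{jk}\in \ZZ_{M}
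\label{line}
\end{equation}
It involves only registers $j$ and $k$, so it is permitted by (R2).

Fix $(t_{1},t_{2},t_{3})$. A solution $(z_{1},z_{2},z_{3})$ is given by an arbitrary
value of any one $z_{k}$, together with a solution in $\ZZ_{M}$ of
\[
a_{23}+a_{31}+a_{12}=0,\qquad \kappa _{23}a_{23}+\kappa _{31}a_{31}+\kappa
_{12}a_{12}=0
\]
If $s=0$, the second equation is redundant. If $s\neq 0$, any one of the $a_{jk}$
can be chosen freely, and it determines the other two. The number of solutions
$(z_{1},z_{2},z_{3})$ is therefore $M^{4}$ if $s=0$ and $M^{3}$ otherwise. In
\textit{both} cases, under a uniformly random solution, $(z_{j},z_{k})$ is uniform
over the $M^{3}$ pairs that satisfy (\ref{line}). This distribution depends only on
$(t_{j},t_{k})$.\medskip

\noindent \textit{Step 3: Linking the sum to the outcome}

\noindent Orient the edges in $A$ arbitrarily. Give each edge a \textit{flow} in
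$\ZZ_{b}$, store it at both endpoints, and constrain the two copies to be equal. At
each node $i$, impose
\begin{equation}
\text{outflow}-\text{inflow}=\mathbf{1}[x_{i}\neq \xi _{i}]-d_{i}  \label{flow}
\end{equation}
On a connected graph, a flow with prescribed net outflows exists if and only if
these add up to zero, and the number of such flows is then a constant. (Choose the
flow freely outside a spanning tree, and solve for it on the tree.) By (R4), the
system (\ref{flow}) is thus solvable if and only if
\[
t_{1}+t_{2}+t_{3}=s(x),\qquad \text{where }s(x)=|\{i\in A:x_{i}\neq \xi _{i}\}|
\bmod b
\]
Because $b>n$, we have $s(x)=0$ if and only if $x_{A}=\xi$.

Let $w_{i}$ consist of the register data and the flows stored at $i$. There are
$b^{2}$ triples $(t_{1},t_{2},t_{3})$ with any given sum. By (R1) and Step 2,
requirement (a) holds and the weight has the stated form.\medskip

\noindent \textit{Step 4: Verifying (b)}

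\noindent Let $w$ be uniform over $W(x)$, and let $F\subseteq A$ be observed. The
counts above show that $(t_{1},t_{2},t_{3})$ is uniform subject to its sum being
$s(x)$, and that the $z_{k}$, the storage and the flow are then drawn uniformly in
turn. Any two of the $t_{k}$ are independent and uniform. By Step 2, the joint
distribution of any two registers does not depend on $x$. By (R3), neither does the
distribution of the register data at $F$.

Now condition on all the register data. The set $A\setminus F$ is non-empty because
$A$ is unobserved, and it is connected because $A$ is irreducible. Take any
assignment of flows to the edges that touch $F$ which satisfies (\ref{flow}) at the
nodes of $F$. The net outflows that remain to be supplied within $A\setminus F$ add
up to zero, so the assignment extends to a full solution in a constant number of
ways. Hence the flows stored at $F$ are uniform over all such assignments. This
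distribution depends only on $x_{F}$ and on the register data at $F$, which proves
(b).
\end{proof}

\bigskip

\noindent \textbf{Proof of Proposition \ref{prop_any}}

\noindent If $N$ is observed, then $q=p=p_{\cH}$ and there is nothing to prove.
Otherwise, let $L$ be large, and for each $\xi \in X$ apply Lemma \ref{lem_device}
with $A=N$ and
\[
M_{\xi }=1+b!\,\lceil Lq(\xi )\rceil
\]
Place these devices side by side. The resulting weight is proportional to the
full-support distribution $\nu _{L}(x)=M_{x}/\sum_{\xi }M_{\xi }$, which converges to
$q$ as $L\rightarrow \infty$. Let $P$ be the lift of $p$, and let $q_{L}$ be the
marginal of $P_{\cH}$ on $X$. By Lemma \ref{lem_lift}, $q_{L}$ minimizes the relative
entropy $D(\cdot \,\Vert \,\nu _{L})$ over the distributions equivalent to $p$. Since
$q$ is one of them,
\[
D(q_{L}\Vert \nu _{L})\leq D(q\Vert \nu _{L})\rightarrow 0
\]
By Pinsker's inequality, the total variation distance between $q_{L}$ and $\nu _{L}$
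tends to zero. Hence $q_{L}\rightarrow q$. $\blacksquare$\bigskip

\noindent \textbf{Proof of Proposition \ref{prop_nochain}}

\noindent A \textit{weak chain} from $S$ to $T$ is a sequence of non-empty sets
$S_{0}=S,\ldots ,S_{m}=T$ that satisfies part (ii) of Definition \ref{def_chain}, and
in which each $S_{j-1}\cup S_{j}$ is contained in an irreducible set.\medskip

\noindent \textit{Step 1: Weak chains exist}

\noindent We show by induction on the number of nodes that in a connected model,
any two non-empty observed sets $S,T$ are joined by a weak chain. If $N$ is
irreducible, the sequence $S,T$ is one. Otherwise, $N=A\cup B$ for proper subsets
$A,B$ such that $F=A\cap B$ is observed and no edge joins $A\setminus F$ to
$B\setminus F$. Since $G$ is connected, $F$ is non-empty.

Because $F$ is a clique, any path with both ends in $A$ can be shortened to a path
inside $A$ by skipping its excursions outside $A$. Thus the restriction of the model
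to $A$ is connected, and separation within $A$ implies separation in $G$. The same
holds for $B$.

Each of $S,T$ is contained in $A$ or in $B$. If they are on the same side, the
inductive hypothesis applies directly. Otherwise, say $S\subseteq A$ and
$T\subseteq B$. Concatenate a weak chain from $S$ to $F$ in $A$ with a weak chain from
$F$ to $T$ in $B$. Condition (ii) holds at $F$, since every path from $A$ to $B$ meets
$F$. Consider a set $S_{j}$ that precedes $F$, and a path from an earlier set to a later
one. Either the path ends in a set of the first weak chain, or an initial segment of
it ends in $F$. In both cases it meets $S_{j}$. The argument for sets that follow $F$
is symmetric.\medskip

\noindent \textit{Step 2: A family of equivalent distributions}

\noindent Take a shortest weak chain $S_{0},\ldots ,S_{m}$ from $\{1\}$ to $\{n\}$. Let
$J$ be the set of indices $j$ for which $S_{j-1}\cup S_{j}$ is unobserved. Since there
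is no chain, we can pick $j^{\ast }\in J$.

No observed set contains $S_{i}\cup S_{l}$ with $i<j^{\ast }\leq l$. For $l=i+1$, this
is the choice of $j^{\ast }$. For $l>i+1$, such an observed set would be irreducible,
and deleting the sets between $S_{i}$ and $S_{l}$ would give a shorter weak chain.

For $\lambda \in \lbrack -1,1]$, let $\sigma ,\sigma '$ be uniformly distributed
signs with $E(\sigma \sigma ')=\lambda$. Put $\sigma _{j}=\sigma$ for $j<j^{\ast }$
and $\sigma _{j}=\sigma '$ for $j\geq j^{\ast }$. Share $\sigma _{j}$ among $S_{j}$ in
the multiplicative group $\{-1,1\}$. Let $x_{i}$ be the list of shares at node $i$, and
let $p_{\lambda }$ be the distribution of $x$. We regard each $\sigma _{j}$ as a function
of $x_{S_{j}}$, defined on all of $X$. By the previous paragraph, the sharings that an
observed set holds in full all encode $\sigma$, or all encode $\sigma '$. Its marginal
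therefore does not depend on $\lambda$. Thus, all the $p_{\lambda }$ are
equivalent.\medskip

\noindent \textit{Step 3: Steering the fit}

\noindent Let $M\equiv 1\pmod{b!}$ be large. For $j\in J$, the set $S_{j-1}\cup S_{j}$
lies in an irreducible set $A_{j}$, which must be unobserved. Apply Lemma
\ref{lem_device} to every value of $x_{A_{j}}$ at which $\sigma _{j-1}=\sigma _{j}$, and
combine these devices over all $j\in J$. The resulting weight satisfies
\[
\log Z=\text{constant}-\log M\cdot \sum_{j\in J}\mathbf{1}[\sigma _{j-1}\neq \sigma
_{j}]
\]
By Lemma \ref{lem_lift}, the lifts $P_{\lambda }$ of the $p_{\lambda }$ all have the same
fit. Let $q$ be its marginal on $X$. Under $p_{1}$ all the signs are equal, so comparing
$q$ with $p_{1}$ in Lemma \ref{lem_lift} yields
\[
\sum_{j\in J}q(\sigma _{j-1}\neq \sigma _{j})\leq \frac{H(q)-H(p_{1})}{\log M}\leq
\frac{\log |X|}{\log M}
\]
For $j\notin J$, we have $q(\sigma _{j-1}\neq \sigma _{j})=0$, because
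$S_{j-1}\cup S_{j}$ is observed and $q$ is equivalent to $p_{1}$. The set $X$ does not
depend on $M$. Hence the fitted correlation between $\sigma _{0}$ and $\sigma _{m}$
tends to $1$ as $M\rightarrow \infty$.

It remains to make the variables numerical. Label the values $(x_{1},w_{1})$ by distinct
real numbers within $\eta$ of $\sigma _{0}$, and the values $(x_{n},w_{n})$ by distinct
real numbers within $\eta$ of $\sigma _{m}$. Use arbitrary distinct labels at the other
nodes. The true and the fitted correlations between the labels differ from those between
the signs by $O(\eta )$. Thus $\rho (P_{\lambda })$ is continuous in $\lambda$ and equals
$\lambda +O(\eta )$. For small $\eta$, some $\lambda$ satisfies $\rho (P_{\lambda })=r$.
Letting $\eta \rightarrow 0$ and $M\rightarrow \infty$ completes the proof.
$\blacksquare$\bigskip

\noindent \textbf{Proof of Proposition \ref{prop_attractive}}

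\noindent Consider the subgraph of $G$ whose edges are the pairs with $K_{ij}<0$. If $1$
and $n$ lie in different components, then $\hat{\Sigma}_{1n}=0$. Otherwise we can restrict
attention to their component, since the bound increases with $n$. A positive definite
matrix with non-positive off-diagonal entries and a connected graph has an entrywise
positive inverse. Hence $h_{i}=\hat{\Sigma}_{in}>0$ for all $i$.

Define an electrical network with conductances $c_{ij}=-K_{ij}h_{i}h_{j}$, and let
$R_{ij}$ denote effective resistance. We use two standard facts, in which the sums range
over edges. Foster's (1949) theorem states that $\sum c_{ij}R_{ij}=n-1$. The Dirichlet
principle states that every $g\in \mathbb{R}^{n}$ satisfies
$(g_{1}-g_{n})^{2}\leq R_{1n}\sum c_{ij}(g_{i}-g_{j})^{2}$.

For $i\neq n$ we have $\sum_{j}K_{ij}h_{j}=0$. Therefore $(h_{i}K_{ij}h_{j})_{i,j\neq n}$
is the Laplacian of the network with row and column $n$ deleted. The inverse of
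$(K_{ij})_{i,j\neq n}$ is the fitted covariance matrix of the residuals
$x_{i}-h_{i}x_{n}$. Hence the inverse of the reduced Laplacian is the fitted covariance
matrix of the variables $x_{i}/h_{i}-x_{n}$. It follows that, under the fit,
\[
R_{ij}=\Var \left( \frac{x_{i}}{h_{i}}-\frac{x_{j}}{h_{j}}\right) ,\qquad
R_{1n}=\frac{1}{\hat{\Sigma}_{1n}^{2}}-1
\]

Regard the $x_{i}$ as unit vectors with inner products $\hat{\Sigma}_{ij}$. Every point on
the segment from $x_{i}/h_{i}$ to $x_{j}/h_{j}$ has inner product $1$ with $x_{n}$, and so
has norm at least $1$. Projecting the segment radially onto the unit sphere does not
increase its length. Hence $\arccos \hat{\Sigma}_{ij}\leq \sqrt{R_{ij}}$.

Now let $g_{i}=\arccos \Sigma _{in}$ be the \textit{true} angle between $x_{i}$ and
$x_{n}$. On an edge, $\Sigma _{ij}=\hat{\Sigma}_{ij}$, so the triangle inequality gives
$|g_{i}-g_{j}|\leq \sqrt{R_{ij}}$. Since $g_{1}-g_{n}=\theta$, we conclude that
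\[
\theta ^{2}\leq R_{1n}\sum c_{ij}R_{ij}=(n-1)\left( \frac{1}{\hat{\Sigma}_{1n}^{2}}
-1\right)
\]
This is the stated bound. Both it and $B_{n}(r)$ equal
$1-\theta ^{2}/(2(n-1))+O(n^{-2})$. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{AE} Asmussen, S. and D. Edwards (1983), ``Collapsibility and Response
Variables in Contingency Tables,'' \textit{Biometrika} 70.

\bibitem{BFMY} Beeri, C., R. Fagin, D. Maier and M. Yannakakis (1983), ``On the
Desirability of Acyclic Database Schemes,'' \textit{Journal of the ACM} 30.

\bibitem{CK} Chor, B. and E. Kushilevitz (1993), ``A Communication-Privacy Tradeoff
for Modular Addition,'' \textit{Information Processing Letters} 45.

\bibitem{Da} Darroch, J. (1974), ``Multiplicative and Additive Interaction in
Contingency Tables,'' \textit{Biometrika} 61.

\bibitem{De} Dempster, A. (1972), ``Covariance Selection,'' \textit{Biometrics} 28.

\bibitem{Di} Dirac, G. (1961), ``On Rigid Circuit Graphs,'' \textit{Abhandlungen aus
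dem Mathematischen Seminar der Universit\"{a}t Hamburg} 25.

\bibitem{ES} Eliaz, K. and R. Spiegler (2018), ``A Model of Competing Narratives,''
arXiv preprint.

\bibitem{ESW21} Eliaz, K., R. Spiegler and Y. Weiss (2021), ``Cheating with Models,''
\textit{American Economic Review: Insights} 3, 417--434. Working-paper version:
arXiv:1911.01251.

\bibitem{Fo} Foster, R. (1949), ``The Average Impedance of an Electrical Network,'' in
\textit{Contributions to Applied Mechanics (Reissner Anniversary Volume)}.

\bibitem{HK} Halpern, J. and D. Koller (2004), ``Representation Dependence in
Probabilistic Inference,'' \textit{Journal of Artificial Intelligence Research} 21.

\bibitem{HST} Hara, H., T. Sei and A. Takemura (2009), ``Hierarchical Subspace Models
for Contingency Tables,'' arXiv:0909.4821.

\bibitem{La} Lauritzen, S. (1996), \textit{Graphical Models}, Oxford University Press.

\bibitem{LUZ} Lauritzen, S., C. Uhler and P. Zwiernik (2019), ``Maximum Likelihood
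Estimation in Gaussian Models under Total Positivity,'' \textit{Annals of Statistics} 47.

\bibitem{MR} Mont\'{u}far, G. and J. Rauh (2015), ``Hierarchical Models as Marginals
of Hierarchical Models,'' arXiv:1508.03606.

\bibitem{RS} Ruzsa, I. and E. Szemer\'{e}di (1978), ``Triple Systems with No Six Points
Carrying Three Triangles,'' in \textit{Combinatorics (Keszthely, 1976)}, Vol. II.

\bibitem{Se} Seidenfeld, T. (1986), ``Entropy and Uncertainty,'' \textit{Philosophy of
Science} 53.

\bibitem{Sp17} Spiegler, R. (2017), ``Data Monkeys: A Procedural Model of Extrapolation
from Partial Statistics,'' \textit{Review of Economic Studies} 84.

\bibitem{Sp21} Spiegler, R. (2021), ``Modeling Players with Random `Data Access',''
\textit{Journal of Economic Theory} 198.
\end{thebibliography}

\end{document}
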